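\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\left\langle #1\right\rangle}

\begin{document}
\title{The Pilot Power Threshold for mmWave Beam Tracking}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Millimeter wave (mmWave) links depend on the gain of a large antenna array, which is available only while the beam points at the user. Adaptive beamforming is known to acquire a static direction quickly, even with a single RF chain. The least pilot power needed to keep hold of a moving direction has not been determined.

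This paper determines it for a single path whose Angle-of-Arrival (AoA) is a Brownian motion and whose phase is unknown and drifts. Let $\kappa$ be the pilot SNR, before beamforming, spent per unit of angular variance. For a planar array of $N$ elements, the best spectral efficiency over all predetermined pilot schedules and all adaptive beams is $(\min\{1,\kappa/\kappa^\star\}+o(1))\log N$, where $\kappa^\star=27\pi/4$.

With periodic pilots the transition is abrupt. Above $\kappa^\star$ the spectral efficiency is $\log N-O(\log\log N)$, and below $\kappa^\star$ it is bounded however large the array. Below $\kappa^\star$ we also find the exact exponent of $N$ in the best mean beamforming gain.

Feedback to the user lowers the required power, by between $0.51$ and $0.77$ dB. A linear array behaves differently: its mean gain is at most $2+5\kappa$ for every $N$, even with feedback.
\end{abstract}

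\section{Introduction}

A mmWave receiver makes up for pathloss by combining many antennas into a narrow beam. When the antennas share one RF chain, each pilot yields a single number, and the receiver must choose where to look before it knows where the user is. Chiu, Ronquillo and Javidi \cite{CRJ} treated this choice as a problem of active learning. They showed that, for a static AoA, hierarchical posterior matching approaches the speed of noiseless bisection up to a constant factor. The reason is that narrower beams give cleaner measurements, which in turn permit narrower beams. Their work raises the question of the fundamental limits of beam learning. For a mobile user the question is whether this reinforcement can outrun the motion, since a narrower beam is also left sooner.

Beam tracking has a large algorithmic literature, in which Gaussian angular increments are a standard model. It includes Kalman filters \cite{Va}, training beams adapted to the motion statistics \cite{Bae}, and the extension of posterior matching by Ronquillo and Javidi \cite{RJ}, who evaluate the tradeoff between pilot overhead and gain by simulation. Recursive trackers for linear and planar arrays are analyzed against the Cram\'er--Rao bound for a static direction in \cite{Li,Liu}. Information theoretic limits are known for non-adaptive noisy search when the target has an unknown constant or piecewise constant velocity \cite{KSJ,Sun}. Such a trajectory has finitely many parameters, whereas a diffusing AoA creates new uncertainty at every scale. To our knowledge, matching converse and achievability results for adaptive tracking of a diffusing AoA were not available.

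\subsection{Our work and contributions}

We allow every beam that the array can form, make no ideal-beam assumption, and do not restrict the AoA to a grid. Our contributions are as follows.
\begin{itemize}
\item We prove that a planar array attains spectral efficiency $(1-o(1))\log N$ with a predetermined pilot schedule if and only if $\kappa\ge 27\pi/4$. We find the pre-log for every $\kappa$ (Theorem~\ref{thm:main}). In particular, the required pilot power does not grow with $N$.
\item We give an explicit tracker with periodic pilots that works at every power above this threshold. We prove that below it every tracker with periodic pilots has bounded spectral efficiency, and we find the exact exponent of the best mean gain (Theorem~\ref{thm:per}).
\item We show that feedback strictly lowers the threshold, and we locate the new threshold to within $0.26$ dB (Theorem~\ref{thm:vl}).
\item We show that a linear array needs pilot power at least proportional to the gain it is to maintain (Theorem~\ref{thm:ula}).
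\end{itemize}

The proofs use several classical ideas. The exponential detection law and its water-filling solution come from Koopman's search theory \cite{Koopman}, which was applied to diffusing targets by Hellman \cite{Hellman}, among others. That theory postulates the detection law, while here it has to be derived for arbitrary adaptive beams. Sequential scanning goes back to \cite{PR,Zig}, and divergence bounds in terms of sensing energy are standard in adaptive sensing \cite{ACD}. That a potential of fixed mass maximizes the lowest eigenvalue by flattening the ground state is due to Harrell and Egnell \cite{Harrell,Egnell}. Our change of measure on trajectories is of Donsker--Varadhan type \cite{DV}.

\subsection{Notations}

Logarithms are natural, $x_+=\max\{x,0\}$, and $\log^+x=(\log x)_+$. We write $\T^d=\mathbb{R}^d/\mathbb{Z}^d$, $|A|$ for Lebesgue measure, $|\cdot|_\infty$ for the maximum norm, and $\mathrm{KL}$ for the Kullback--Leibler divergence. Positive constants $c,C$ may change from line to line and never depend on $N$. A quantity is \emph{negligible} if it is $O(N^{-k})$ for every $k$.

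\section{System Model}

The base station has one RF chain and a uniform array with elements indexed by $k\in\{-m,\dots,m\}^d$, so $N=(2m+1)^d$. The array is linear if $d=1$ and planar if $d=2$. We describe the AoA by its spatial frequency $\phi\in\T^d$, with steering vector $\mathbf a(\phi)=(e^{2\pi\mathrm{i}\,k\cdot\phi})_k$. A beamforming vector with $\|\mathbf w\|\le1$ has \emph{pattern} $g(\phi)=\mathbf w^H\mathbf a(\phi)$, and
\begin{equation}\label{eq:pattern}
\int_{\T^d}|g|^2\le1,\qquad |g|^2\le N .
\end{equation}

\begin{assumption}
The channel at time $t\ge0$ is $\alpha(t)\mathbf a(\phi(t))$. The AoA $\phi(t)$ is a Brownian motion on $\T^d$ with variance $D>0$ per coordinate per unit time. The coefficient $\alpha(t)$ has modulus one, and its phase is an independent Brownian motion with any fixed variance rate, possibly zero. Both start from the uniform distribution, and neither is known to the receiver.
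\end{assumption}

Pilot $j$ is sent at time $t_j$ with energy $e_j$, normalized to be its SNR before beamforming. The receiver observes
\begin{equation}
y_j=\sqrt{e_j}\,\alpha(t_j)\,g_j(\phi(t_j))+z_j ,
\end{equation}
where the $z_j\sim\mathcal{CN}(0,1)$ are independent noise samples. A vector of norm below one is realized by scaling the output of a unit vector and adding noise locally.

\begin{assumption}
The times satisfy $0\le t_1\le t_2\le\cdots$, with finitely many in any bounded interval. Pilots with equal times form a \emph{burst}, during which the channel is constant. The average pilot power is at most $P$:
\[
\limsup_{T\to\infty}\frac1T\,\E\sum_{t_j\le T}e_j\le P .
\]
\end{assumption}

The parameter that matters is $\kappa=P/D>0$. From now on we rescale time so that $D=1$ and $P=\kappa$.

\section{Active Tracking and Self-Similar Scanning}

We first define the tracking problem. We then describe the beams, the sequential test and the search profile that make up our tracker for $d=2$.

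\subsection{Sequential Beam Tracking}

A strategy chooses each $g_j$ as a function of $y_1,\dots,y_{j-1}$ and private randomness. It also chooses a data pattern $g^t$ at each time $t$, from the same randomness and the pilots with $t_j\le t$. Following the two stopping criteria of \cite{CRJ}, we distinguish two kinds of protocol.

\textbf{Fixed-length (FL):} the schedule $(t_j,e_j)$ is deterministic. It is \emph{periodic} (per) if, for some $\Delta>0$, pilots are sent only at times $\Delta,2\Delta,\dots$, with total energy at most $\kappa\Delta$ per burst.

\textbf{Variable-length (VL):} $(t_j,e_j)$ may also depend on $y_1,\dots,y_{j-1}$ and the private randomness. This requires feedback to the user.

\begin{definition}
Let $\avg{X}=\limsup_{T\to\infty}\frac1T\int_0^T\E X(t)\,dt$, and let $G(t)=|g^t(\phi(t))|^2$ be the beamforming gain. Fix a raw data SNR $s>0$. The optimal spectral efficiency and the optimal mean gain are
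\[
R_N=\sup\avg{\log(1+sG)},\qquad G_N=\sup\avg{G}.
\]
The suprema run over all strategies and over all schedules of the class named in a superscript. Both may depend on $N$.
\end{definition}

All our achievability bounds also hold with $\liminf$ in place of $\limsup$.

\subsection{Beamforming Codebook}

Set
\begin{equation}\label{eq:scales}
\lambda=\log N,\qquad \ell=\lambda/\sqrt N,\qquad \Delta=\lambda^3\ell^2,\qquad L=\lceil\lambda^2\rceil .
\end{equation}
For $\ell\le r\le1/4$, let $\chi_r$ be the indicator of $[-r/2,r/2]^2$ convolved in each coordinate with the Fej\'er kernel of degree $m$. Then $0\le\chi_r\le1$ and $\int\chi_r^2\le\int\chi_r=r^2$, so every translate of $\chi_r/r$ is a pattern. The Fej\'er kernel has mass at most $1/(2mx)$ outside $[-x,x]$, and $m\ell\to\infty$. Hence, for fixed $\vartheta\in(0,1)$ and large $N$,
\begin{equation}\label{eq:chi}
\chi_r(x)\ge1-\vartheta\ \text{ if }|x|_\infty\le(1-\vartheta)r/2,\qquad
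\chi_r(x)\le\vartheta\ \text{ if }|x|_\infty>r .
\end{equation}

\subsection{Sequential Scanning}

The procedure $\mathrm{Scan}(E,q,\hat\alpha)$ runs within one burst. Its inputs are an energy $E$, a probability density $q$ on $\T^2$, and a phase guess with $|\hat\alpha|=1$. It has a small parameter $\vartheta$. With $\eta=\vartheta^4$, it uses $n_E=\lfloor E/(\eta\ell^2)\rfloor$ pilots of energy $\eta\ell^2$ each.

A \emph{trial} draws $\theta\sim q$ and receives pilots with the pattern $\chi_\ell(\cdot-\theta)/\ell$. It keeps the running sum $S$ of the terms
\[
2\sqrt\eta\,\mathrm{Re}(\overline{\hat\alpha}\,y_j)-\eta .
\]
The trial is abandoned as soon as $S\le-\vartheta$, and it \emph{succeeds} if this has not happened after $L$ pilots. On success the receiver takes $L$ more pilots on the same beam, computes their mean $\bar y$, and \emph{reports} $(\theta,\bar y/|\bar y|)$. New trials are started as long as none has succeeded and fewer than $n_E-2L$ pilots have been used. Leftover pilots are ignored.

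A report $(\theta,\alpha')$ is \emph{good} if $|\theta-\phi|_\infty\le\ell$ and $|\alpha'-\alpha|\le\vartheta$, and \emph{bad} otherwise.

\begin{lemma}\label{lem:scan}
For every $\epsilon\in(0,1)$ there is $\vartheta\in(0,1/8)$ such that, for fixed $C_0$ and large $N$, the following hold uniformly over $\Delta/C_0\le E\le1$, $q\le C_0/\Delta$ and all values of $\phi,\alpha,\hat\alpha$. The probability of a bad report is negligible. If $|\hat\alpha-\alpha|\le2\vartheta$, then
\begin{equation}\label{eq:miss}
\PP(\text{no report})\le\Big(1+(1-\epsilon)E\inf_{|\theta-\phi|_\infty\le\ell}q(\theta)\Big)^{-1}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{app:scan}.
\end{proof}

A \emph{blind} scan takes $q\equiv1$ and a fresh uniformly random $\hat\alpha$. By \eqref{eq:miss}, a blind scan with energy of order $\Delta$ reports with probability at least $c\Delta$, whatever the channel.

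\subsection{Self-Similar Scanning}\label{sec:profile}

For $\gamma\in(0,1]$ let $U(u)=U(-\gamma,1,u)$ be Tricomi's function. It is the solution of
\begin{equation}\label{eq:kummer}
uU''+(1-u)U'+\gamma U=0
\end{equation}
with $U(u)\sim u^\gamma$ as $u\to\infty$. Appendix~\ref{app:profile} shows that $U=2U'$ has a unique root $u_\gamma>0$. For $x\in\mathbb{R}^2$ and $u=|x|^2/2$, define
\begin{equation}\label{eq:V}
V(x)=\Big(\gamma+\frac12-\frac u4\Big)\one\{u\le u_\gamma\},\qquad
\kappa_\gamma=\int V=\pi u_\gamma\Big(2\gamma+1-\frac{u_\gamma}4\Big).
\end{equation}
For $\gamma=1$ we have $U(u)=u-1$ and $u_1=3$. Therefore
\[
\kappa^\star:=\kappa_1=\frac{27\pi}{4}.
\]
As $\gamma$ ranges over $(0,1]$, $\kappa_\gamma$ takes every value in $(0,\kappa^\star]$.

The tracker spreads its trials around the last report, following a profile $W$ close to $V$ that dilates at the speed of the diffusion.

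\medskip
\noindent\textbf{Algorithm 1: Self-Similar Scanning}

\noindent\textbf{Input:} a Lipschitz, compactly supported $W\ge0$ on $\mathbb{R}^2$ with $0<\int W<\kappa$, and an integer $n_1\ge1$.
\begin{enumerate}
\item Choose $\epsilon$ with $(1-\epsilon)\kappa\ge\int W$, take $\vartheta$ from Lemma~\ref{lem:scan}, and set $n_0=\lfloor1/(\lambda^2\Delta)\rfloor$. Bursts occur at the multiples of $\Delta$ from \eqref{eq:scales}.
\item At each burst, if the latest report $(\hat\phi,\hat\alpha)$ was made $i\le n_0$ periods ago, run $\mathrm{Scan}(\kappa\Delta,q_i,\hat\alpha)$ with
\[
q_i(\theta)=\frac{1}{i\Delta\int W}\,W\Big(\frac{\theta-\hat\phi}{\sqrt{i\Delta}}\Big).
\]
Otherwise, or if there is no report yet, run a blind scan of energy $\kappa\Delta$.
\item For data, use the pattern $\chi_r(\cdot-\hat\phi)/r$, where $r=8\lambda\sqrt{n_1\Delta}$ and $\hat\phi$ is the latest reported AoA (initially $0$).
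\end{enumerate}

\section{Analysis}

Our main result gives the pre-log at every pilot power.

\begin{theorem}\label{thm:main}
For a planar array and every $\kappa>0$,
\[
\lim_{N\to\infty}\frac{R_N^{\rm FL}}{\log N}=\min\Big\{1,\frac{4\kappa}{27\pi}\Big\}.
\]
\end{theorem}

Below the threshold, this pre-log is attained by tracking part of the time and saving energy for the rest. Periodic pilots cannot do so, and their transition is abrupt.

\begin{theorem}\label{thm:per}
For a planar array:
\begin{enumerate}
\item[(a)] if $\kappa>\kappa^\star$, then $R_N^{\rm per}\ge\log N-O(\log\log N)$;
\item[(b)] if $\kappa<\kappa^\star$, then $\sup_N R_N^{\rm per}<\infty$;
\item[(c)] if $\kappa=\kappa_\gamma$ with $\gamma\in(0,1]$, then $G_N^{\rm per}=N^{\gamma+o(1)}$.
\end{enumerate}
\end{theorem}
\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:per}]
See Appendix~\ref{app:conv} for the converses and Appendix~\ref{app:ach} for achievability.
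\end{proof}

\begin{theorem}\label{thm:vl}
For a planar array and every $\kappa>0$,
\[
\min\Big\{1,\frac{\kappa}{6\pi}\Big\}\le\liminf_{N\to\infty}\frac{R_N^{\rm VL}}{\log N}
\le\limsup_{N\to\infty}\frac{R_N^{\rm VL}}{\log N}\le\min\Big\{1,\frac{\kappa}{4\sqrt2\,\pi}\Big\}.
\]
The lower bound needs only an acknowledgment that ends each burst.
\end{theorem}

\begin{theorem}\label{thm:ula}
For a linear array of any size, $G_N^{\rm VL}\le2+5\kappa$.
\end{theorem}
\begin{proof}[Proof of Theorems~\ref{thm:vl} and \ref{thm:ula}]
See Appendix~\ref{app:vl}.
\end{proof}

\begin{corollary}
In the original units, the least pilot power with which a planar array attains spectral efficiency $(1-o(1))\log N$ is $27\pi D/4$ without feedback. With feedback it lies in $[4\sqrt2\,\pi D,\,6\pi D]$. For a linear array no finite power suffices.
\end{corollary}

All the converses remain valid if the receiver knows $\alpha(t)$.

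\begin{remark}
A scaling heuristic explains the role of the dimension. A beam of width $r$ has gain $r^{-d}$ and contains the user for a time of order $r^2$, so it collects an SNR of order $\kappa r^{2-d}$. This vanishes for narrow beams when $d=1$. When $d=2$ it is the same at every scale, and the outcome depends on the value of $\kappa$.
\end{remark}

\begin{remark}
The exponent $\gamma$ describes the time needed to find the user again. Under the best search, this time exceeds $n$ periods with probability about $n^{-\gamma}$. The threshold is the power at which its mean becomes finite. Below the threshold, rare moments of alignment make the mean gain large, but they add only a bounded amount to the spectral efficiency.
\end{remark}

\section{Numerical Results}

The table evaluates the thresholds for pre-log one with a planar array. These are values of the formulas above, not simulations.
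\begin{center}
\begin{tabular}{lcc}
\hline
Protocol & $\kappa$ & dB\\
\hline
Fixed-length, necessary and sufficient & $27\pi/4\approx21.21$ & $13.26$\\
Variable-length, sufficient & $6\pi\approx18.85$ & $12.75$\\
Variable-length, necessary & $4\sqrt2\,\pi\approx17.77$ & $12.50$\\
\hline
\end{tabular}
\end{center}
An acknowledgment therefore saves at least $0.51$ dB, and no feedback saves more than $0.77$ dB. At $\kappa=\kappa^\star$, a linear array of any size has mean gain below $109$. To maintain a mean gain of $1024$ it needs $\kappa>204$.

\section{Conclusion and Future Work}

We determined the least pilot power with which a large planar array and one RF chain can follow a Brownian AoA under a predetermined schedule. It equals $27\pi/4$ times the angular variance per unit time. Narrow beams and sequential tests attain it, and no other adaptive beam design improves on it.

Several questions remain. Algorithm~1 loses a polylogarithmic factor in gain, so its guarantee is asymptotic. It also relies on amplitude control and on adapting the beam within a burst. We have not determined the exact variable-length threshold, or the periodic spectral efficiency at $\kappa=\kappa^\star$. Amplitude fading and multiple paths are further directions.

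\begin{thebibliography}{99}
\bibitem{CRJ} S.-E. Chiu, N. Ronquillo, and T. Javidi, ``Active learning and CSI acquisition for mmWave initial alignment,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~37, 2019. arXiv:1812.07722.
\bibitem{Va} V. Va, H. Vikalo, and R. W. Heath, ``Beam tracking for mobile millimeter wave communication systems,'' in \emph{Proc. IEEE GlobalSIP}, 2016.
\bibitem{Bae} J. Bae, S. H. Lim, J. H. Yoo, and J. W. Choi, ``New beam tracking technique for millimeter wave-band communications,'' arXiv:1702.00276.
\bibitem{RJ} N. Ronquillo and T. Javidi, ``Active and dynamic beam tracking under stochastic mobility,'' arXiv:2106.11281.
\bibitem{Li} J. Li, Y. Sun, L. Xiao, S. Zhou, and C. E. Koksal, ``Fast analog beam tracking in phased antenna arrays: Theory and performance,'' arXiv:1710.07873.
\bibitem{Liu} Y. Liu, J. Li, Y. Sun, and S. Zhou, ``Joint beam and channel tracking for two-dimensional phased antenna arrays,'' arXiv:1804.06258.
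\bibitem{KSJ} Y. Kaspi, O. Shayevitz, and T. Javidi, ``Searching with measurement dependent noise,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, 2018.
\bibitem{Sun} C. Sun, L. Zhou, J. Wang, W. Yuan, C. Jiang, and A. Hero, ``Resolution limits of non-adaptive 20 questions estimation for tracking multiple moving targets,'' arXiv:2507.02274.
\bibitem{Koopman} B. O. Koopman, ``The theory of search III: The optimum distribution of searching effort,'' \emph{Oper. Res.}, vol.~5, 1957.
\bibitem{Hellman} O. Hellman, ``Optimal search for a randomly moving object in a special case,'' \emph{J. Appl. Probab.}, vol.~8, 1971.
\bibitem{PR} E. C. Posner and H. Rumsey, ``Continuous sequential decision in the presence of a finite number of hypotheses,'' \emph{IEEE Trans. Inf. Theory}, vol.~12, 1966.
\bibitem{Zig} K. Sh. Zigangirov, ``On a problem in optimal scanning,'' \emph{Theory Probab. Appl.}, vol.~11, 1966.
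\bibitem{ACD} E. Arias-Castro, E. J. Cand\`es, and M. A. Davenport, ``On the fundamental limits of adaptive sensing,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013.
\bibitem{Harrell} E. M. Harrell, ``Hamiltonian operators with maximal eigenvalues,'' \emph{J. Math. Phys.}, vol.~25, 1984.
\bibitem{Egnell} H. Egnell, ``Extremal properties of the first eigenvalue of a class of elliptic eigenvalue problems,'' \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci.}, vol.~14, 1987.
\bibitem{DV} M. D. Donsker and S. R. S. Varadhan, ``On a variational formula for the principal eigenvalue for operators with maximum principle,'' \emph{Proc. Natl. Acad. Sci. USA}, vol.~72, 1975.
\bibitem{DLMF} F. W. J. Olver et al., Eds., \emph{NIST Handbook of Mathematical Functions}. Cambridge Univ. Press, 2010, ch.~13.
\bibitem{HHM} H. Howards, M. Hutchings, and F. Morgan, ``The isoperimetric problem on surfaces,'' \emph{Amer. Math. Monthly}, vol.~106, 1999.
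\bibitem{SS} J. Sou\v{c}ek and V. Sou\v{c}ek, ``Morse--Sard theorem for real-analytic functions,'' \emph{Comment. Math. Univ. Carolin.}, vol.~13, 1972.
\end{thebibliography}

\appendices

\section{Analysis of Sequential Scanning}\label{app:scan}

We prove Lemma~\ref{lem:scan}. Given $\theta$, the increments of $S$ are independent and Gaussian, with mean $\eta(2x-1)$ and variance $2\eta$, where
\[
x=\chi_\ell(\phi-\theta)\,\mathrm{Re}(\alpha\overline{\hat\alpha}).
\]

\emph{Bad reports.} If $\chi_\ell(\phi-\theta)\le1/4$, the drift is at most $-\eta/2$, so the trial succeeds with probability at most $e^{-cL}$. Otherwise $|\theta-\phi|_\infty\le\ell$ by \eqref{eq:chi}. In that case $\bar y\sim\mathcal{CN}(\sqrt\eta\,\alpha\chi_\ell(\phi-\theta),1/L)$, so $\bar y/|\bar y|$ is within $\vartheta$ of $\alpha$ except with probability $e^{-cL}$. There are at most $N/\eta$ trials, and a union bound proves the first claim.

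\emph{Length of a trial.} Let $\tau\le L$ be the number of pilots a trial uses until it is abandoned or succeeds. Suppose $|\theta-\phi|_\infty>\ell$, so that $|x|\le\vartheta$. Let $Z$ be the negative of one increment. Its density is log-concave, so $\E[Z-v\mid Z\ge v]$ is nonincreasing in $v$. The mean overshoot of the untruncated walk below $-\vartheta$ is therefore at most
\[
\E[Z\mid Z\ge0]\le2\eta+\sqrt{2\eta}\le2\vartheta^2 .
\]
Wald's identity gives $\eta(1-2\vartheta)\E[\tau\mid\theta]\le\vartheta+2\vartheta^2$. The remaining event $|\theta-\phi|_\infty\le\ell$ has probability at most $4C_0/\lambda^3=o(1/L)$. Hence, for large $N$,
\[
\eta\,\E\tau\le(1+O(\vartheta))\vartheta ,
\]
where $O(\vartheta)$ hides an absolute constant.

\emph{Success of a trial.} Suppose $|\hat\alpha-\alpha|\le2\vartheta$. If $|\theta-\phi|_\infty\le(1-\vartheta)\ell/2$, then $x\ge1-3\vartheta$. Since $e^{-(2x-1)S}$ is a martingale, the trial is abandoned with probability at most $e^{-(1-6\vartheta)\vartheta}$. Let $q_{\min}$ be the infimum in \eqref{eq:miss}. Averaging over $\theta$, a trial succeeds with probability
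\[
\sigma\ge(1-O(\vartheta))\,\vartheta\,\ell^2q_{\min}.
\]

\emph{The whole scan.} The trials are i.i.d., and their number $\nu$ is a bounded stopping time. Wald's identity gives
\[
\PP(\text{report})=\sigma\,\E\nu,\qquad \E\nu\,\E\tau\ge(n_E-2L)\,\PP(\text{no report}).
\]
Thus $\PP(\text{no report})\le(1+\sigma(n_E-2L)/\E\tau)^{-1}$. Since $n_E\ge c\lambda^3$, we have $L=o(n_E)$. It follows that $\sigma(n_E-2L)/\E\tau\ge(1-O(\vartheta))Eq_{\min}$, which gives \eqref{eq:miss} for small $\vartheta$. \qed

\section{The Search Profile}\label{app:profile}

\begin{fact}[\cite{DLMF}]\label{fact:U}
$U$ and $U'$ are jointly continuous in $\gamma\in[0,1]$ and $u>0$. We have $U\equiv1$ for $\gamma=0$ and $U=u-1$ for $\gamma=1$. For $0<\gamma<1$,
\[
U'(u)=\frac{\gamma}{\Gamma(1-\gamma)}\int_0^\infty e^{-ut}(1+1/t)^\gamma\,dt ,
\]
and $U'(u)\sim\gamma u^{\gamma-1}$ as $u\to\infty$.
\end{fact}

For $\gamma\in(0,1]$ it follows that $U'>0$ and $U''\le0$. Also $U$ is negative near $0$, because $U'\ge c/u$ when $\gamma<1$. So $U-2U'$ is strictly increasing and has a unique zero $u_\gamma$. This zero is continuous in $\gamma$ and tends to $0$ with $\gamma$. Hence $\kappa_\gamma$ is continuous and tends to $0$, and so takes every value in $(0,\kappa^\star]$.

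On $[u_\gamma,\infty)$ the ratio $\rho=U'/U$ starts at $1/2$ and satisfies $\rho'=U''/U-\rho^2<0$. Evaluating \eqref{eq:kummer} at $u_\gamma$ gives
\[
\gamma+\tfrac12-\tfrac14u_\gamma=-u_\gamma\rho'(u_\gamma)>0 ,
\]
so $V\ge0$.

With $u=|x|^2/2$, define
\[
h(x)=\begin{cases}e^{u/2},&u\le u_\gamma,\\ e^{u_\gamma/2}\,U(u)/U(u_\gamma),&u>u_\gamma,\end{cases}
\qquad p=\frac{h^2e^{-u}}{\int h^2e^{-u}\,dx}.
\]
The function $h\ge1$ is $C^1$, is smooth off a circle, and has polynomial growth. The field $\nabla\log h$ is bounded and locally Lipschitz. Set
\[
p_*=\max p,\qquad I=\frac12\int|\nabla\log h|^2p .
\]
Let $\mathcal L=\frac12\nabla^2-\frac12x\cdot\nabla$. For a standard planar Brownian motion $B$, this is the generator of the Ornstein--Uhlenbeck process $e^{-r/2}B(e^r)$.

\begin{lemma}\label{lem:profile}
We have $\mathcal Lh=(V-\gamma)h$ almost everywhere, and
\begin{equation}\label{eq:dual}
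\gamma=I+\kappa_\gamma\,p_* .
\end{equation}
For $\gamma=1$, moreover, $\frac12|\nabla\log h|^2\le3/4$.
\end{lemma}
\begin{proof}
On radial functions $\mathcal L=u\partial_u^2+(1-u)\partial_u$, which gives the first claim. Multiplying it by $he^{-u}$ and integrating by parts gives $\gamma=I+\int Vp$. The density $p$ is constant on $\{u\le u_\gamma\}$, and it decreases outside because $2\rho<1$ there. So $p=p_*$ on the support of $V$, which proves \eqref{eq:dual}. For $\gamma=1$, the quantity $\frac12|\nabla\log h|^2$ equals $u/4$ for $u\le3$ and $u/(u-1)^2$ for $u\ge3$.
\end{proof}

For example, $\gamma=1$ gives $p_*=1/(11\pi)$ and $I=17/44$.

\begin{lemma}\label{lem:surv}
Consider the following statement about $\beta>0$. There is a Lipschitz, compactly supported $W\ge0$ with $0<\int W<\kappa$ such that
\begin{equation}\label{eq:surv}
\E\prod_{i=1}^n\Big(1+\frac{W_i}{i}\Big)^{-1}\le Cn^{-\beta}\quad(n\ge1),
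\qquad\text{where }W_i=\inf_{|x-B(i)|\le1}W(x/\sqrt i).
\end{equation}
If $\kappa>\kappa^\star$, it holds for some $\beta>1$. If $\kappa=\kappa_\gamma$, it holds for every $\beta<\gamma$.
\end{lemma}
\begin{proof}
For $b>0$,
\[
\frac{\mathcal L(h^b)}{h^b}=b(V-\gamma)+\frac{b(b-1)}2|\nabla\log h|^2 .
\]
If $\kappa=\kappa_\gamma$, take $b\in(\beta/\gamma,1)$ and $\beta_1=b\gamma$. If $\kappa>\kappa^\star$, take $\gamma=1$ and $1<b<\min\{4/3,\kappa/\kappa^\star\}$. Then $\beta_1:=b-\frac34b(b-1)>1$, and we pick $\beta\in(1,\beta_1)$. In both cases
\[
\mathcal L(h^b)\le(bV-\beta_1)h^b,\qquad \int bV<\kappa,\qquad\beta<\beta_1 .
\]
Choose a Lipschitz, compactly supported $W\ge bV$ with $\int W<\kappa$.

Let $X_r=e^{-r/2}B(e^r)$. It\^o's formula applies to $h^b$ because its gradient is locally Lipschitz. It shows that $h^b(X_r)\exp(\beta_1r-\int_0^rW(X_v)\,dv)$ is a nonnegative supermartingale. Since $h\ge1$,
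\[
\E e^{-\Lambda_n}\le Cn^{-\beta_1},\qquad\text{where }\Lambda_n=\int_1^{n+1}W\big(B(t)/\sqrt t\big)\frac{dt}{t}.
\]

It remains to pass to discrete time. On $t\ge i$, the function $W(x/\sqrt t)/t$ is Lipschitz in $(x,t)$ with constant $Ci^{-3/2}$. Also $\log(1+W_i/i)\ge W_i/i-Ci^{-2}$. Hence
\[
\sum_{i=1}^n\log\Big(1+\frac{W_i}i\Big)\ge\Lambda_n-Y,\qquad
Y=C\sum_{i\ge1}i^{-3/2}\Big(1+\sup_{i\le t\le i+1}|B(t)-B(i)|\Big).
\]
The weights are summable and the suprema are identically distributed with Gaussian tails. By convexity, $Y$ has all exponential moments. H\"older's inequality with exponent $\beta_1/\beta$, together with $\Lambda_n\ge0$, bounds the left side of \eqref{eq:surv} by $C(\E e^{-\Lambda_n})^{\beta/\beta_1}\le Cn^{-\beta}$.
\end{proof}

\section{Fixed-Length Converse}\label{app:conv}

Let $\mathcal F_t$ be generated by the private randomness, the entire path of $\alpha$, and the observations up to time $t$. Let $f_t$ be the posterior density of $\phi(t)$ given $\mathcal F_t$, which Bayes' rule defines for every observation sequence. Put $\xi_t=f_t(\phi(t))$.

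Fix $\kappa'>\kappa$. Call a time $t$ \emph{calm} if
\[
\sum_{t<t_j\le t+v}e_j\le\kappa'v\quad\text{for all }v\in(0,1].
\]
The non-calm times in $[0,T]$ have measure at most $\sum_{t_j\le T+1}e_j/\kappa'$. To see this, run time backward from $T+1$, and feed work $e_j$ at time $t_j$ into a queue served at rate $\kappa'$. The server is busy at every non-calm time. Consequently
\begin{equation}\label{eq:calm}
\avg{\one\{t\text{ is not calm}\}}\le\kappa/\kappa'.
\end{equation}

Fix also $\gamma\in(0,1]$, with its $h,p,p_*,I$. Using \eqref{eq:dual}, set
\begin{equation}\label{eq:gp}
\gamma'=I+\kappa'p_*=\gamma+(\kappa'-\kappa_\gamma)p_* .
\end{equation}

\subsection{Escape Lemma}

The next lemma rests on the following estimate. Whenever the AoA has been confined to a set of area $a$, it avoids all such sets at suitably spaced instants over the next unit of time, with probability at least $ca^{\gamma'}$.

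\begin{lemma}\label{lem:escape}
Let $0\le l\le k$ be integers and $a=2^{-k}$. Put $A_t=\{2^l\le f_t<2^{l+1}\}$ if $t$ is calm and this set has area in $(a/2,a]$. Put $A_t=\emptyset$ otherwise. Then, for every $t_0\ge0$,
\[
\int_{t_0}^{t_0+1}\PP(\phi(t)\in A_t)\,dt\le C(k+1)^3a^{1-\gamma'},
\]
where $C$ depends only on $\gamma$ and $\kappa'$.
\end{lemma}
\begin{proof}
By enlarging $C$ we may assume that $k$ is large. Let $\delta=k^3a$ and $n=\lfloor1/\delta\rfloor$. Define the events
\[
\mathcal H_t=\{\phi(t)\in A_t\},\qquad\mathcal S_t=\bigcap_{i=1}^n\mathcal H_{t+i\delta}^{\,c}.
\]
Fix a calm $t$, and condition on $\mathcal F_t$ and $\mathcal H_t$. Then $\phi(t)$ has density at most $2/|A_t|\le4/a$. Let $\PP'$ be the conditional joint law of $\phi(t)$, the displacement $B(v)\in\mathbb{R}^2$ from time $t$ to $t+v$ for $0\le v\le1$, and the observations in $(t,t+1]$. Under $\PP'$, the process
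\[
X_r=\frac{B(ae^r)}{\sqrt{ae^r}},\qquad 0\le r\le\log(1/a),
\]
starts from a standard Gaussian and has generator $\mathcal L$.

\emph{An alternative law.} Define $\QQ$ as follows.
\begin{itemize}
\item The position $\phi(t)$ has the same law as under $\PP'$ and is independent of $B$.
\item The process $X$ starts from $p$ and has the additional drift $\nabla\log h$. Given $B(a)$, the path on $[0,a]$ is a Brownian bridge.
\item The observations are i.i.d.\ $\mathcal{CN}(0,1)$, independent of $\phi(t)$ and $B$.
\end{itemize}
Beams and sets are computed from the observations by the same rules under both laws. Under $\QQ$ they are therefore independent of the trajectory.

The total drift of $X$ under $\QQ$ is $\frac12\nabla\log p$, so $X$ is stationary with density $p$. Because $p$ has Gaussian tails,
\[
\sum_{j\in\mathbb{Z}^2}\frac1v\,p\Big(\frac{x+j}{\sqrt v}\Big)\le\frac{p_*}{v}+C\qquad(0<v\le1).
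\]
Hence the $\QQ$-density of $\phi(t+v)$ is bounded by the nonincreasing function
\[
\zeta(v)=\begin{cases}(4+p_*)/a+C,&0<v<a,\\ p_*/v+C,&a\le v\le1.\end{cases}
\]

\emph{Divergence.} By Girsanov's theorem, the divergence between the two laws of $B$ is
\[
\mathrm{KL}\big(p\,\|\,\mathcal N(0,\mathbf I)\big)+I\log(1/a),
\]
and the first term is a finite constant. By the chain rule, pilot $j$ adds $e_j\E_{\QQ}|g_j(\phi(t_j))|^2$. Independence and \eqref{eq:pattern} bound this by $e_j\zeta(t_j-t)$. Since $t$ is calm and $\zeta$ is nonincreasing,
\[
\sum_{t<t_j\le t+1}e_j\zeta(t_j-t)\le\kappa'\int_0^1\zeta\le\kappa'p_*\log(1/a)+C .
\]
Thus $\mathrm{KL}(\QQ\|\PP')\le\gamma'\log(1/a)+C$.

\emph{Escape.} By independence again,
\[
\QQ(\mathcal S_t^c)\le a\sum_{i=1}^n\zeta(i\delta)\le C\frac a\delta(1+\log n)\le\frac1k .
\]
The data processing inequality gives
\[
\QQ(\mathcal S_t)\log\frac1{\PP'(\mathcal S_t)}\le\mathrm{KL}(\QQ\|\PP')+\log2 .
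\]
Since $\log(1/a)=k\log2$, dividing by $1-1/k$ changes our bound on the right side by $O(1)$. So $\PP'(\mathcal S_t)\ge ca^{\gamma'}$. As $\mathcal H_t$ is empty at non-calm times,
\[
\PP(\mathcal H_t\cap\mathcal S_t)\ge ca^{\gamma'}\,\PP(\mathcal H_t)\quad\text{for every }t .
\]

\emph{Counting.} The events $\mathcal H_{t+i\delta}\cap\mathcal S_{t+i\delta}$, $0\le i\le n$, are disjoint. Therefore $\sum_{i=0}^n\PP(\mathcal H_{t+i\delta})\le Ca^{-\gamma'}$. Integrating over $t\in[t_0,t_0+\delta]$ and using $(n+1)\delta\ge1$ completes the proof.
\end{proof}

\subsection{Upper Bounds in Theorems~\ref{thm:main} and \ref{thm:per}}

Suppose $\gamma'<1$. The set $\{f_t\ge2^l\}$ has area at most $2^{-l}$. So if $t$ is calm and $\xi_t\ge1$, then almost surely $\phi(t)$ lies in one of the sets of Lemma~\ref{lem:escape}. Summing over $l\le k$ and over $k$,
\[
\avg{\one\{\text{calm}\}\log^+\xi}\le C\sum_{k\ge0}(k+1)^52^{-k(1-\gamma')}<\infty .
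\]
By \eqref{eq:pattern}, $\E[(1+sG(t))/\xi_t]\le1+s$. Jensen's inequality then gives $\E\log(1+sG(t))\le\E\log^+\xi_t+\log(1+s)$. Hence
\begin{equation}\label{eq:Rcalm}
\avg{\one\{\text{calm}\}\log(1+sG)}\le C .
\end{equation}

For the gain, first note that $\E[G(t);\xi_t<1]\le1$. Given $\mathcal F_t$ and membership in a set with index $k$, the AoA has density at most $2^{k+2}$. The conditional mean of $G(t)$ is then at most $\min\{N,2^{k+2}\}$. Therefore
\begin{equation}\label{eq:Gcalm}
\avg{\one\{\text{calm}\}G}\le1+C\sum_{k\ge0}(k+1)^42^{-k(1-\gamma')}\min\{N,2^k\}\le CN^{\gamma'}\log^4N .
\end{equation}
The constants in \eqref{eq:Rcalm} and \eqref{eq:Gcalm} do not depend on the schedule or the strategy.

\emph{Theorem~\ref{thm:main}.} For $\kappa\ge\kappa^\star$ the bound $G\le N$ suffices. Otherwise take $\gamma=1$ and $\kappa<\kappa'<\kappa^\star$, so that $\gamma'<1$ by \eqref{eq:gp}. By \eqref{eq:calm} and \eqref{eq:Rcalm},
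\[
R_N^{\rm FL}\le C+\frac{\kappa}{\kappa'}\log(1+sN).
\]
Divide by $\log N$, let $N\to\infty$, and then let $\kappa'\uparrow\kappa^\star$.

\emph{Theorem~\ref{thm:per}.} In a periodic schedule, the first fraction $1-\kappa/\kappa'$ of every period is calm. Let $t<t'$ lie in the same period. The pattern $g^{t'}$ is already known at time $t$. If $Z$ is a standard Gaussian vector drawn by the receiver, then $g^{t'}(\cdot+\sqrt{t'-t}\,Z)$ is a pattern whose gain at time $t$ has the law of $G(t')$.

We may thus compress the data beams of each period linearly into its calm part. Applying \eqref{eq:Rcalm} and \eqref{eq:Gcalm} to the compressed strategy shows that they hold for the original one without the indicator, at the cost of a factor $(1-\kappa/\kappa')^{-1}$. The choice of $\gamma$ and $\kappa'$ above now gives (b). For (c) with $\gamma<1$, let $\kappa'\downarrow\kappa_\gamma$, so that $\gamma'\downarrow\gamma$. For $\gamma=1$, use $G\le N$. \qed

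\section{Fixed-Length Analysis of Self-Similar Scanning}\label{app:ach}

Run Algorithm~1 with $W$ and $\beta$ from Lemma~\ref{lem:surv}. For $i\le n_0$ the support of $q_i$ has diameter $O(1/\lambda)$. So for large $N$, $q_i$ is a density on $\T^2$ bounded by $C/\Delta$, and Lemma~\ref{lem:scan} applies.

\subsection{Time Between Reports}

Let $\nu$ be the number of periods from a given report to the next. In this subsection we condition on the whole past, including the true channel. Each blind scan reports with probability at least $c\Delta$, so
\begin{equation}\label{eq:any}
\E\nu\le n_0+C/\Delta\le C/\Delta .
\end{equation}
The same bound holds for the time to the first report.

Now suppose the report $(\hat\phi,\hat\alpha)$ is good. Over the next $n_0\Delta\le\lambda^{-2}$ units of time, $\alpha$ stays within $2\vartheta$ of $\hat\alpha$ except with negligible probability. Write the displacement of the AoA after $i$ periods as $\sqrt\Delta\,B(i)$. Every $\theta$ within $\ell$ of the AoA at that time, in the maximum norm, satisfies (for a suitable lift to $\mathbb{R}^2$)
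\[
\Big|\frac{\theta-\hat\phi}{\sqrt\Delta}-B(i)\Big|\le\frac{2\sqrt2\,\ell}{\sqrt\Delta}\le1 .
\]
Condition on a channel trajectory for which the phase stays within $2\vartheta$ of $\hat\alpha$. By \eqref{eq:miss}, if there has been no new report, scan $i$ fails to report with probability at most $(1+W_i/i)^{-1}$. Multiplying these bounds and applying Lemma~\ref{lem:surv},
\begin{equation}\label{eq:tail}
\PP(\nu>n)\le Cn^{-\beta}\quad(1\le n\le n_0),\qquad
\E(\nu-n_0)_+\le\frac{Cn_0^{-\beta}}{\Delta}\le C\lambda^2n_0^{1-\beta}.
\end{equation}
The negligible probability is absorbed because $n_0\le N$.

\subsection{Lower Bounds in Theorems~\ref{thm:main} and \ref{thm:per}}

Call a period \emph{fresh} if, just after its opening burst, the latest report is good and fewer than $n_1$ periods old. We take $n_1$ at most polylogarithmic in $N$. For any $t$, the AoA stays within $\lambda\sqrt{n_1\Delta}$ of $\phi(t)$ over the preceding time $n_1\Delta$, except with negligible probability. On this event, if $t$ lies in a fresh period, then $|\phi(t)-\hat\phi|_\infty\le r/4$. By \eqref{eq:chi},
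\begin{equation}\label{eq:fresh}
G(t)\ge\frac1{4r^2}\ge\frac{cN}{n_1\lambda^7}.
\end{equation}
Each burst produces a bad report with negligible probability. By \eqref{eq:any}, the expected long-run fraction of periods in which the latest report is bad or absent is negligible too.

\emph{Theorem~\ref{thm:per}(a).} Here $\beta>1$. Take $n_1=\lceil\lambda^{1/(\beta-1)}\rceil$. By \eqref{eq:tail}, a good report is followed on average by $\E(\nu-n_1)_+\le C/\lambda$ periods that are not fresh before the next report. There is at most one report per period, so the expected fraction of fresh periods is at least $1-C/\lambda$. By \eqref{eq:fresh},
\[
R_N^{\rm per}\ge(1-C/\lambda)(\lambda-C\log\lambda)=\log N-O(\log\log N).
\]

\emph{Theorem~\ref{thm:per}(c).} Here $\beta<\gamma\le1$. Take $n_1=1$. By \eqref{eq:tail}, a good report has $\E\nu\le\mu:=C\lambda^2n_0^{1-\beta}$. The gaps after good reports cover, in expectation, all but a negligible fraction of the periods. So the expected fraction of periods that open with a good report is at least $1/(2\mu)$. These periods are fresh, and \eqref{eq:fresh} gives $G_N^{\rm per}\ge N^{\beta-o(1)}$. Let $\beta\uparrow\gamma$.

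\emph{Theorem~\ref{thm:main}.} Part (a) covers $\kappa>\kappa^\star$. For $\kappa\le\kappa^\star$, fix $\kappa''>\kappa^\star$. Run Algorithm~1 at power $\kappa''$ on blocks that occupy a fraction $\kappa/\kappa''$ of the time, restarting it in each block, and send no pilots in between. The channel is stationary. For blocks that are long enough, depending on $N$, the spectral efficiency is at least $(\kappa/\kappa''-o(1))\log N$. Let $\kappa''\downarrow\kappa^\star$. \qed

\section{Variable-Length Analysis}\label{app:vl}

\subsection{A Potential Function}

Define $f_t$ and $\xi_t$ as in Appendix~\ref{app:conv}, now for $d\in\{1,2\}$. The time, energy and beam of each pilot are determined by earlier data. So $f_t$ is updated by Bayes' rule at each pilot and solves $\partial_tf=\frac12\nabla^2f$ in between. In particular it is positive and real-analytic.

For such a density $f$ and $z>0$, put
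\[
M(z)=\int\min\{f,z\},\qquad A(z)=|\{f>z\}|,\qquad
J(f)=\frac12\int M(f)\,|\nabla\log f|^2 .
\]
The function $M$ is concave, with $M'=A$ almost everywhere.

\begin{lemma}\label{lem:J}
Every variable-length strategy satisfies $\avg{J(f_t)}\le\kappa$.
\end{lemma}
\begin{proof}
Define
\[
K(f,x)=\min\Big\{\int fe^{-\omega}:\ \omega\ge0,\ \int\omega\le x\Big\},\qquad
\Psi(f)=\int_0^\infty K(f,x)\,dx .
\]
The function $\omega=\log^+(f/z)$ minimizes $fe^{-\omega}+z\omega$ pointwise over $\omega\ge0$. Hence $K(f,x)=M(z)$ when $x=\int_z^\infty A(v)\,dv/v$. Changing variables and integrating by parts,
\[
\Psi(f)=\int_0^\infty\frac{MA}{z}\,dz=\frac12\int_0^\infty\frac{M^2}{z^2}\,dz .
\]
Since $M\le\min\{1,z\}$, we have $0\le\Psi\le1$.

The derivative of $\Psi$ in a smooth direction $\dot f$ is $\int\psi(f)\dot f$, where $\psi(v)=\int_v^\infty M(z)z^{-2}dz$. Taking $\dot f=\frac12\nabla^2f$ and integrating by parts shows that $d\Psi(f_t)/dt=J(f_t)$ between pilots.

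Consider a pilot with energy $e$ and pattern $g$. Let $f^y$ be the posterior after observing $y$, and let $\omega_y$ attain $K(f^y,x)$. Write $\E_0$ for expectation under $y\sim\mathcal{CN}(0,1)$, and $\Lambda_y(\phi)$ for the likelihood ratio against this law. Then $\E_0\log\Lambda_y=-e|g|^2$. By Jensen's inequality and \eqref{eq:pattern},
\[
\E K(f^y,x)=\E_0\int f\Lambda_ye^{-\omega_y}\ge\int f\exp\big(-e|g|^2-\E_0\omega_y\big)\ge K(f,x+e).
\]
Integrating over $x$ and using $K\le1$ gives $\E\Psi(f^y)\ge\Psi(f)-e$.

Sum the changes of $\Psi$ up to time $T$ or the $n$th pilot, whichever comes first, and let $n\to\infty$. This yields
\[
\E\int_0^TJ(f_t)\,dt\le1+\E\sum_{t_j\le T}e_j .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ula}}

Let $d=1$ and $H=\max f$, and suppose $H>2$. Since $\min f\le1$, a maximizer lies in an arc on which $f>H/2$ and at whose ends $f=H/2$. This arc has length at most $2/H$. On it, $M(f)\ge M(H/2)\ge1/2$ by concavity, and $\log f$ has total variation at least $2\log2$. By the Cauchy--Schwarz inequality,
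\[
J(f)\ge\frac14\,(2\log2)^2\,\frac H2\ge\frac H5 .
\]
So $\max f\le2+5J(f)$ in all cases. By \eqref{eq:pattern}, $\E[G(t)\mid\mathcal F_t]\le\max f_t$, and Lemma~\ref{lem:J} completes the proof. \qed

\subsection{Upper Bound in Theorem~\ref{thm:vl}}

\begin{fact}[\cite{HHM}]\label{fact:iso}
A smooth region of $\T^2$ with area $A\le1/\pi$ has perimeter at least $\sqrt{4\pi A}$.
\end{fact}

Let $d=2$, and suppose $H=\max f>4$. A real-analytic function on a compact manifold has finitely many critical values \cite{SS}, and the level sets of a nonconstant one have measure zero. So $A$ is continuous, and is $C^1$ except at finitely many points.

At regular values $|A'(z)|=\int_{f=z}|\nabla f|^{-1}$, and $A(z)\le1/4$ for $z\ge4$. Fact~\ref{fact:iso} and the Cauchy--Schwarz inequality give $\int_{f=z}|\nabla f|\ge4\pi A/|A'|$ for regular $z\in[4,H)$. By the coarea formula,
\begin{equation}\label{eq:coarea}
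\frac{J(f)}{2\pi}\ge\int_4^H\frac{M}{z\sigma}\,dz,\qquad\text{where }\sigma(z)=\frac{z|A'|}{A}.
\end{equation}

Fix $b\in(0,1)$. Since $zA\le M$, the ratio $y=bzA/M$ lies in $[0,b]$. Define
\[
\Phi(z)=2\sqrt2\,bM+\frac{(bzA)^2}{M-bzA},\qquad w=\frac{y\sqrt{2-y}}{1-y}.
\]
Differentiating, with $M'=A$ and $(zA)'=(1-\sigma)A$,
\begin{align*}
\frac{z\Phi'}{M}&=2\sqrt2\,y-\frac{y^3}{b(1-y)^2}+(1-\sigma)w^2\\
&\le\frac{2y\big(\sqrt2(1-y)+y\big)}{1-y}-\sigma w^2
\ \le\ 2w-\sigma w^2\ \le\ \frac1\sigma .
\end{align*}
The first inequality uses $b<1$, and the second uses the concavity of $\sqrt{2-y}$ on $[0,1]$. Now $\Phi(H)=2\sqrt2\,b$. So \eqref{eq:coarea} gives, for every $z_0\ge4$,
\[
\frac{J(f)}{2\pi}\ge2\sqrt2\,b\,\big(1-M(z_0)\big)-\frac{z_0A(z_0)}{1-b}.
\]
This also holds when $H\le z_0$, and hence when $H\le4$, because the right side is then zero.

Fix $Z>4$. Since $\int_0^\infty A=1$, some $z_0\in[4,Z]$ has $z_0A(z_0)\le1/\log(Z/4)$. Moreover,
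\[
1-M(z_0)\ge\int(f-Z)_+\ge\Big(1-\frac1Z\Big)\int_{f>Z^2}f .
\]
Apply these bounds to $f_t$ and use Lemma~\ref{lem:J}:
\[
2\sqrt2\,b\Big(1-\frac1Z\Big)\avg{\one\{\xi>Z^2\}}\le\frac{\kappa}{2\pi}+\frac1{(1-b)\log(Z/4)} .
\]
Finally, $\E[G(t);\xi_t\le Z^2]\le Z^2$, so
\[
\avg{\log(1+sG)}\le\log(1+sZ^2)+\avg{\one\{\xi>Z^2\}}\log(1+sN).
\]
Divide by $\log N$, and let $N\to\infty$, $Z\to\infty$ and $b\uparrow1$ in this order. \qed

\subsection{Lower Bound in Theorem~\ref{thm:vl}}

Fix small $b,\epsilon>0$. At each multiple of $\Delta$, run scans until one reports, and then end the burst with an acknowledgment. Let $(\hat\phi,\hat\alpha)$ be the report of the previous burst.

For $i\le\lambda^2$, scan $i$ uses the phase guess $\hat\alpha$, the energy $2\pi\Delta ib^2$, and the uniform density on the disc $|\theta-\hat\phi|^2\le2\Delta ib$. Its energy times its density on the disc equals $b$. All later scans, and all scans of the first burst, are blind with energy $\Delta$.

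Whatever the past, a burst uses $O(1/\Delta)$ scans and $O(1)$ energy on average. By Lemma~\ref{lem:scan}, its report is bad with negligible probability. With the data beam of Algorithm~1 and $n_1=1$, \eqref{eq:fresh} gives spectral efficiency $(1-o(1))\log N$.

It remains to bound the power. A bad previous report, or a change of $\alpha$ by more than $\vartheta$ within one period, has negligible probability and so contributes negligible mean energy. Exclude these events.

Let $u$ be the squared displacement of the AoA over the period, divided by $2\Delta$. It is exponential with mean one. For $i\le\lambda^2$, the radii of discs $i-1$ and $i$ differ by at least $c\sqrt\Delta/\lambda$, which exceeds $2\sqrt2\,\ell$ for large $N$. So if $u\le(i-1)b$, then \eqref{eq:miss} shows that scan $i$ fails to report with probability at most $(1+(1-\epsilon)b)^{-1}$.

It follows that the blind scans are reached with probability $O(e^{-c\lambda^2})$. Up to a negligible term, the mean energy of the burst is at most
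\[
2\pi\Delta\;\E\sum_{i\ge1}ib^2\big(1+(1-\epsilon)b\big)^{-(i-2-u/b)_+}.
\]
As $b,\epsilon\to0$, the expectation converges, by dominated convergence, to
\[
\E\int_0^\infty ve^{-(v-u)_+}dv=\E\Big[\frac{u^2}2+u+1\Big]=3 .
\]
Every $\kappa>6\pi$ therefore gives pre-log one. For smaller $\kappa$, time sharing as in Appendix~\ref{app:ach} gives $\kappa/(6\pi)$. \qed

\end{document}
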